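\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dst}{dstab}
\DeclareMathOperator{\sdst}{sdstab}
\DeclareMathOperator{\supp}{supp}

\def\N{\mathbb N}
\def\RR{\mathbb R}
\def\alb{\boldsymbol{\alpha}}
\def\x{\mathbf x}
\def\one{\mathbf 1}
\def\mi{\mathfrak m}
\def\HH{\mathcal H}
\def\PP{\mathcal P}
\def\TT{\mathcal T}

\begin{document}

\title[The packing problem in degree three]{The packing problem and depth stability for cubic square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A15, 13C15, 13F55, 05C65, 90C27.}
\keywords{Packing property, Conforti--Cornu\'ejols conjecture, Symbolic power, Depth function}

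\begin{abstract}
Let $I$ be a square-free monomial ideal generated in degrees at most three. We prove the Conforti--Cornu\'ejols conjecture for $I$: its symbolic and ordinary powers coincide if and only if it has the packing property. More precisely, if the symbolic powers are the integral closures of the ordinary powers, then one ideal in six variables is the only obstruction to equality. For ideals of this kind with the packing property, we deduce that the depth function is constant from the power $\ell(I)+1$ on, where $\ell(I)$ is the analytic spread.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a nonzero proper square-free monomial ideal of $R=K[x_1,\ldots,x_r]$, where $K$ is a field. Both sequences $\depth R/I^n$ and $\depth R/I^{(n)}$ are eventually constant (see \cite{B} and \cite{HKTT}). The powers from which they are constant are denoted by $\dst(I)$ and $\sdst(I)$.

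The second index is the more accessible one, because the monomials of $I^{(n)}$ are described by linear inequalities. For the cover ideal of a graph, Binh, Hang, Hien and Trung \cite{BHHT} bounded it by the lengths of alternating paths, and Hang, Tam and Vu \cite{HTV} extended this approach to each symbolic power. These results carry over to ordinary powers when the graph is bipartite, since then $I^{(n)}=I^n$ for all $n$. The bound of Hang and Trung \cite{HT} for unimodular hypergraphs rests on the same equality. This leads to a basic question: which square-free monomial ideals satisfy $I^{(n)}=I^n$ for all $n$?

An answer was conjectured by Conforti and Cornu\'ejols \cite{CC} in 1993, in the language of integer programming, and was translated into algebra by Gitler, Valencia and Villarreal \cite{GVV}. A square-free monomial ideal of height $h$ is \emph{K\"onig} if it contains $h$ monomials with pairwise disjoint supports. A \emph{minor} of $I$ is an ideal obtained by setting some variables equal to $0$ and some equal to $1$. The ideal $I$ has the \emph{packing property} if all its nonzero proper minors, including $I$, are K\"onig.

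\medskip

\noindent{\bf Conjecture} (the packing problem). {\it $I^{(n)}=I^n$ for all $n\geqslant 1$ if and only if $I$ has the packing property.}

\medskip

The conjecture holds for edge ideals of graphs \cite{SVV} and for cover ideals of graphs (see \cite{HHT}). Seymour \cite{S} proved it for binary clutters. Cornu\'ejols, Guenin and Margot \cite{CGM} proved it when each minimal generator shares at most two variables with each minimal prime. Alilooee and Banerjee \cite{AB} studied the cubic case and settled it for cubic path ideals of graphs. We refer to \cite{C,DDGHN} for surveys. To our knowledge, the conjecture has remained open for ideals generated in degree three.

Our main result settles this case and identifies the obstruction. Let $\overline{I^n}$ be the integral closure of $I^n$, and put
$$I(Q_6)=(x_1x_3x_5,\ x_1x_4x_6,\ x_2x_3x_6,\ x_2x_4x_5).$$

\medskip

\noindent{\bf Theorem 1.} (see Theorem \ref{main}) {\it If $I$ is generated in degrees at most three, then the following are equivalent:
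\begin{enumerate}
\item $I^{(n)}=I^n$ for all $n\geqslant 1$.
\item $I$ has the packing property.
\item $I^{(n)}=\overline{I^n}$ for all $n\geqslant 1$, and $I^{(2)}=I^2$.
\item $I^{(n)}=\overline{I^n}$ for all $n\geqslant 1$, and no copy of $I(Q_6)$ is obtained from $I$ by setting variables equal to $0$.
\end{enumerate}}

\medskip

The ideal $I(Q_6)$ is also the obstruction in Seymour's theorem. Without a bound on the degrees there are infinitely many minimal obstructions \cite{CGM}. The ``$\tau=2$ conjecture'' of \cite{CGM} predicts that all of them have height two, and Theorem 1 proves this stronger conjecture in degree three as well (see Corollary \ref{tau}).

As in \cite{CGM,HM}, we study a minimal counterexample. We choose a monomial in $I^{(n)}\setminus I^n$ whose exponent lies on a minimal face of the cone of symbolic powers. It has degree $3n$, and its cube does not belong to $I^{3n}$. This allows us to construct $3n+1$ linearly independent vectors in $\RR^{r+1}$, which forces the monomial to be square-free. The last step is modelled on Gasparian's proof \cite{G} of the perfect graph theorem.

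For general $I$, the bound on $\sdst(I)$ in \cite{HKTT} is exponential in $r$. Theorem 1 and the polyhedral method of \cite{HT,HKTT} give a linear bound for both indices in our setting. Recall that the analytic spread $\ell(I)$ is at most $r$.

\medskip

\noindent{\bf Theorem 2.} (see Theorem \ref{depth-main}) {\it If $I$ is generated in degrees at most three and has the packing property, then $\dst(I)=\sdst(I)\leqslant \ell(I)+1$.}

\medskip

The bound on the degrees is essential to our dimension count. The argument does not settle the conjecture in higher degrees, nor for arbitrary ideals of height three.

\section{Preliminary}

This section translates the problem into convex geometry and lists the results that we quote. Put $V=\{1,\ldots,r\}$ and $\mi=(x_1,\ldots,x_r)$. For $\alb\in\RR^V$ and $B\subseteq V$, write $\alb(B)=\sum_{v\in B}\alpha_v$, and let $\one_B$ be the incidence vector of $B$.

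\subsection{Hypergraphs}
A \emph{hypergraph} $\HH$ on $V$ is a family of nonempty, pairwise incomparable subsets of $V$, called \emph{edges}. Every proper square-free monomial ideal has the form
$$I=I(\HH)=\Big(\prod_{v\in A}x_v \ \Big|\ A\in\HH\Big).$$
A \emph{cover} is a subset of $V$, not necessarily minimal, that meets every edge. The minimal covers correspond to the minimal primes of $I$. Hence
\begin{equation}\label{symb}
\x^{\alb}\in I^{(n)} \iff \alb(B)\geqslant n \text{ for every cover } B.
\end{equation}
For $W\subseteq V$, the \emph{induced subhypergraph} $\HH[W]$ has vertex set $W$ and consists of the edges contained in $W$. Its ideal is obtained by setting $x_v=0$ for $v\notin W$. Its covers are the sets $B\cap W$, where $B$ is a cover of $\HH$.

\begin{exam}\label{Q6}
The hypergraph $Q_6$ has the edges $\{1,3,5\}$, $\{1,4,6\}$, $\{2,3,6\}$ and $\{2,4,5\}$. Each vertex lies in exactly two edges, and any two edges share exactly one vertex. Thus $I(Q_6)$ has height two and is not K\"onig, and
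$$x_1x_2\cdots x_6\in I(Q_6)^{(2)}\setminus I(Q_6)^2.$$
\end{exam}

\subsection{The cone of symbolic powers}
We work in $\RR^V\times\RR$. For $v\in V$, put $e_v=(\one_{\{v\}},0)$. We identify an edge $A$ with the vector $(\one_A,1)$. The edges and the unit vectors $e_v$ are called \emph{generators}, and $\Gamma=\Gamma(\HH)$ is the monoid they generate. Then $\x^{\alb}\in I^n$ if and only if $(\alb,n)\in\Gamma$.

Each cover $B$ defines a linear form $\varphi_B(\alb,n)=\alb(B)-n$. Its values on the generators are nonnegative integers:
$$\varphi_B(A)=|A\cap B|-1,\qquad \varphi_B(e_v)=|\{v\}\cap B|.$$
Consider the cone
$$C=C(\HH)=\{z\in\RR_{\geqslant 0}^V\times\RR_{\geqslant 0}\mid \varphi_B(z)\geqslant 0 \text{ for every cover } B\}.$$
By (\ref{symb}), its lattice points are the pairs $(\alb,n)$ with $\x^{\alb}\in I^{(n)}$.

\begin{defn}
A \emph{hole} of $\HH$ is a lattice point of $C$ that is not in $\Gamma$. The \emph{support} of $(\alb,n)$ is $\supp\alb$. The hypergraph $\HH$ is \emph{Fulkersonian} if $C=\RR_{\geqslant 0}\Gamma$.
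\end{defn}

Thus $I^{(n)}=I^n$ for all $n$ if and only if $\HH$ has no hole. The lattice points of $\RR_{\geqslant0}\Gamma$ are the pairs $(\alb,n)$ with $\x^{\alb}\in\overline{I^n}$. So $\HH$ is Fulkersonian if and only if $I^{(n)}=\overline{I^n}$ for all $n$. By linear programming duality, this is equivalent to the integrality of the polyhedron
$$\{\boldsymbol\beta\in\RR^V_{\geqslant0}\mid \boldsymbol\beta(A)\geqslant1\text{ for all }A\in\HH\}$$
(see \cite{Tr}). Such hypergraphs are called \emph{ideal clutters} in \cite{C,CGM}. We need the following theorem of Lehman.

\begin{lem}[{\cite{L}, see also \cite[Theorem 1.8]{C}}]\label{Lehman}
If $I(\HH)$ has the packing property, then $\HH$ is Fulkersonian.
\end{lem}

These notions pass to induced subhypergraphs.

\begin{lem}\label{restrict}
Let $W\subseteq V$. The holes of $\HH[W]$ are the holes of $\HH$ with support in $W$. If $\HH$ is Fulkersonian, then so is $\HH[W]$.
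\end{lem}
\begin{proof}
By the description of the covers of $\HH[W]$, the cone $C(\HH[W])$ consists of the points of $C(\HH)$ with support in $W$. If a positive combination of generators has support in $W$, then so does each generator in it. Both statements follow.
\end{proof}

\subsection{Depth and degree complexes}
The next three lemmas are used only in Section 3. The first combines Takayama's formula with a computation of Minh and Trung.

\begin{lem}[{\cite{T}, \cite[Lemma 1.3]{MT}}]\label{Takayama}
For $\alb\in\N^V$ and $n\geqslant 1$, let $\Delta_{\alb}(I^{(n)})$ be the simplicial complex whose facets are the sets $V\setminus B$, where $B$ is a minimal cover with $\alb(B)\leqslant n-1$. Then
$$\dim_K H^i_{\mi}(R/I^{(n)})_{\alb}=\dim_K\widetilde H_{i-1}(\Delta_{\alb}(I^{(n)});K).$$
\end{lem}

\begin{lem}[{\cite[Theorem 2.4]{HKTT}}]\label{lower}
Let $\ell_s(I)$ be the Krull dimension of $\bigoplus_{n\geqslant0} I^{(n)}/\mi I^{(n)}$. Then $\depth R/I^{(n)}\geqslant r-\ell_s(I)$ for all $n\geqslant1$.
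\end{lem}

\begin{lem}[{see \cite[Lemma 4.4]{HHZ}}]\label{pd-restrict}
Let $J$ be a proper monomial ideal, let $W\subseteq V$, and put $S=K[x_v\mid v\in W]$. Then $\pd_R R/J\geqslant \pd_S S/(J\cap S)$.
\end{lem}

\section{The packing problem in degree three}

Call a hypergraph \emph{critical} if it has a hole and the support of every hole is the whole vertex set. Up to and including Proposition \ref{critical}, we assume that
\begin{center}
\emph{$\HH$ is critical and Fulkersonian, and every edge has at most three vertices.}
\end{center}
Our goal is to show that $\HH=Q_6$.

Choose a face $F$ of $C$ that is minimal among the faces containing a hole. Then choose a hole $z=(\alb,n)\in F$ with $\alb(V)+n$ minimal. These choices give two ways to recognize elements of $\Gamma$:
\begin{itemize}
\item[(M1)] a lattice point of $C$ whose support is not $V$ belongs to $\Gamma$;
\item[(M2)] a lattice point on a proper face of $F$ belongs to $\Gamma$.
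\end{itemize}
We have $\alpha_v\geqslant1$ for all $v$. Also $n\geqslant 1$, since $\N^V\times\{0\}\subseteq\Gamma$.

\begin{defn}
A cover $B$ is \emph{tight} if $\varphi_B(z)=0$. A generator is \emph{inner} if it lies in $F$, and \emph{outer} otherwise. A \emph{mate} of a generator $g$ is a cover $B$ with $\varphi_B(g)>\varphi_B(z)$.
\end{defn}

By (M2), $F$ is the smallest face containing $z$. Since all coordinates of $z$ are positive,
\begin{equation}\label{face}
F=\{z'\in C\mid \varphi_T(z')=0\text{ for every tight cover }T\}.
\end{equation}

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item Every generator has a mate, and every outer generator has a tight mate.
\item Every $e_v$ is outer. In particular, every vertex lies in a tight cover.
\item If $A$ is an inner edge and $B$ is a mate of $A$, then $\varphi_B(z)=1$ and $\varphi_B(A)=2$. Thus $|A|=3$ and $A\subseteq B$.
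\item Every vertex lies in an inner edge, $\alb(V)=3n$, and
$$\dim F\leqslant r-2\leqslant 3n-2.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g$ be a generator, and suppose that $z-g\in C$. Then $z-g\in F$, because $F$ is a face, and $z-g\notin\Gamma$, because $z\notin\Gamma$. This contradicts the choice of $z$. So $z-g\notin C$. As the coordinates of $z-g$ are nonnegative, $\varphi_B(z-g)<0$ for some cover $B$. The second claim follows from (\ref{face}).

(2) A mate $B$ of $e_v$ satisfies $\varphi_B(z)<\varphi_B(e_v)\leqslant 1$. So $B$ is tight and contains $v$.

(3) By (\ref{face}), $B$ is not tight. Hence $1\leqslant\varphi_B(z)<\varphi_B(A)=|A\cap B|-1\leqslant2$.

(4) Since $\HH$ is Fulkersonian, $z$ is a nonnegative combination of inner generators. By (2) and (3), these are edges with three vertices. Therefore the inner edges contain all vertices, and $r\leqslant\alb(V)=3n$.

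Take an inner edge $A$, and for each $v\in A$ take a tight cover $T_v$ containing $v$. Then $T_v\cap A=\{v\}$. Evaluating at the vectors $e_v$, $v\in A$, shows that the three forms $\varphi_{T_v}$ are linearly independent. They vanish on $F$, so $\dim F\leqslant (r+1)-3$.
\end{proof}

For the rest of the argument, \emph{fix a mate $B_g$ of each generator $g$, and take it tight when $g$ is outer}. We first examine the double and the triple of $z$.

\begin{lem}\label{double}
Some inner edge contains at least two vertices $v$ with $\alpha_v=1$.
\end{lem}
\begin{proof}
Let $A$ be an inner edge. We have $\varphi_B(2z-A)=0$ if $B$ is tight, and $\varphi_B(2z-A)\geqslant 2-2=0$ otherwise. So $2z-A\in F$. The form $\varphi_{B_A}$ vanishes at $2z-A$ but not at $z$, so $2z-A\in\Gamma$ by (M2). Thus
$$2z=A_1+\cdots+A_{2n},$$
where the $A_i$ lie in $F$ and are therefore inner edges. Since $\varphi_{B_{A_i}}(2z)=2=\varphi_{B_{A_i}}(A_i)$, we get $\varphi_{B_{A_i}}(A_j)=0$ for $j\ne i$. Hence the $A_i$ are linearly independent, and $2n\leqslant r-2$ by Lemma \ref{basic}(4).

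Let $U=\{v\mid\alpha_v\geqslant2\}$. Then
$$\alb(U)\leqslant 2\sum_{v\in V}(\alpha_v-1)=2(3n-r)\leqslant 2n-4.$$
It follows that $\sum_{i=1}^{2n}|A_i\cap U|=2\alb(U)<4n$. So $|A_i\cap U|\leqslant1$ for some $i$.
\end{proof}

\begin{lem}\label{triple}
The point $3z$ does not belong to $\Gamma$.
\end{lem}
\begin{proof}
Otherwise $3z=A_1+\cdots+A_{3n}$ with inner edges $A_i$. Consider the $3n\times 3n$ matrix with entries $\varphi_{B_{A_i}}(A_j)$. These entries are nonnegative. By Lemma \ref{basic}(3), each diagonal entry is $2$ and each row has sum $3$. So the matrix is strictly diagonally dominant, and hence invertible. Then $A_1,\ldots,A_{3n}$ are linearly independent vectors of $F$, contrary to Lemma \ref{basic}(4).
\end{proof}

The following consequence is the reason for choosing $F$ minimal.

\begin{lem}\label{orth}
If two inner edges $A$ and $A'$ have no common mate, then $\varphi_{B_A}(A')=0$.
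\end{lem}
\begin{proof}
The point $z'=3z-A-A'$ has nonnegative coordinates. Let $B$ be a cover. If $B$ is tight, then $\varphi_B(z')=0$. If $\varphi_B(z)\ge2$, then $\varphi_B(z')\geqslant 6-4>0$. If $\varphi_B(z)=1$, then $\varphi_B(A)+\varphi_B(A')\leqslant3$, because $B$ is not a mate of both edges, and so $\varphi_B(z')\geqslant0$. Thus $z'\in F$.

Now $\varphi_{B_A}(z')=1-\varphi_{B_A}(A')$. If $\varphi_{B_A}(A')\neq0$, then $\varphi_{B_A}(z')=0$, and $z'$ lies on a proper face of $F$. By (M2) we get $z'\in\Gamma$, so that $3z\in\Gamma$. This contradicts Lemma \ref{triple}.
\end{proof}

We turn to the points $z+e_v$.

\begin{lem}\label{near}
Suppose that $z+e_v=g_1+\cdots+g_m$ with generators $g_i$, and let $B$ be any mate of $g_i$. Then
$$v\in B,\qquad \varphi_B(g_i)=\varphi_B(z)+1,\qquad \varphi_B(g_j)=0\ \text{ for } j\ne i.$$
In particular, $g_1,\ldots,g_m$ are distinct, and so are their mates $B_{g_1},\ldots,B_{g_m}$.
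\end{lem}
\begin{proof}
Equality must hold throughout in
$$\varphi_B(z)+1\leqslant\varphi_B(g_i)\leqslant\sum_{j=1}^m\varphi_B(g_j)=\varphi_B(z)+\varphi_B(e_v)\leqslant\varphi_B(z)+1.$$
The claims follow.
\end{proof}

\begin{prop}\label{basis}
We have $r=3n$ and $\alb=\one_V$. Moreover, let $A$ be any inner edge. For each $v\in A$ there is a set $\PP_v$, consisting of $n-1$ edges and one unit vector, such that
\begin{equation}\label{dec}
z+e_v=A+\sum_{g\in\PP_v}g.
\end{equation}
The edge $A$ and the elements of the three sets $\PP_v$ form a basis of $\RR^V\times\RR$. For distinct members $g,h$ of this basis,
\begin{equation}\label{tri}
\varphi_{B_g}(h)=0\quad\text{if $g$ is outer or $h$ is inner.}
\end{equation}
\end{prop}
\begin{proof}
First let $A$ be an inner edge with at least two vertices $v$ such that $\alpha_v=1$. It exists by Lemma \ref{double}.

Fix $v\in A$ and put $z_v=z-A+e_v$. This point has nonnegative coordinates, and
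$$\varphi_B(z_v)=\varphi_B(z)+1-|B\cap(A\setminus\{v\})|$$
for every cover $B$. The right-hand side is nonnegative: a tight cover meets $A$ only once, and $\varphi_B(z)\geqslant1$ for all other covers. So $z_v\in C$. The set $A\setminus\{v\}$ contains a vertex $u$ with $\alpha_u=1$, and $u$ is not in the support of $z_v$. Hence $z_v\in\Gamma$ by (M1).

Write $z_v$ as the sum of a list $\PP_v$ of generators, so that (\ref{dec}) holds. The list contains exactly $n-1$ edges. The first $r$ coordinates of $z_v$ add up to $3n-2>3(n-1)$, so the list also contains at least one unit vector. By Lemma \ref{near},
\begin{equation}\label{meet}
B\cap A=\{v\}\quad\text{for every mate $B$ of an element of $\PP_v$.}
\end{equation}
In particular, $A$ and the elements of the three lists are pairwise distinct.

We prove (\ref{tri}) for this family. If $g$ and $h$ occur in the same sum (\ref{dec}), then Lemma \ref{near} applies. So let $g\in\PP_v$ and $h\in\PP_{v'}$ with $v\neq v'$. There are two cases.

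\medskip

{\it Case 1}: $g$ is outer. Then $B_g$ is tight, and $v'\notin B_g$ by (\ref{meet}). Hence $\varphi_{B_g}(z+e_{v'})=0$, and $\varphi_{B_g}$ vanishes on every element of $\PP_{v'}$.

\medskip

{\it Case 2}: $g$ and $h$ are inner. By (\ref{meet}) they have no common mate. So $\varphi_{B_g}(h)=0$ by Lemma \ref{orth}.

\medskip

List the inner members of the family before the outer ones. By (\ref{tri}), the matrix $(\varphi_{B_g}(h))$ is then triangular, and its diagonal entries are positive. Therefore the family is linearly independent. It has at least $1+3n$ members, so $3n+1\leqslant r+1$.

On the other hand, $r\leqslant\alb(V)=3n$. We conclude that $r=3n$ and $\alb=\one_V$, that each $\PP_v$ contains exactly one unit vector, and that the family is a basis. Since $\alb=\one_V$, the argument applies to every inner edge $A$.
\end{proof}

\begin{exam}
For $Q_6$ we have $z=(\one_V,2)$, and all four edges are inner. With $A=\{1,3,5\}$, the sums (\ref{dec}) are
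\begin{align*}
z+e_1&=A+\{1,4,6\}+e_2,\\
z+e_3&=A+\{2,3,6\}+e_4,\\
z+e_5&=A+\{2,4,5\}+e_6.
\end{align*}
The basis consists of the four edges and $e_2,e_4,e_6$.
\end{exam}

Proposition \ref{basis} says that $x_1\cdots x_r\in I^{(n)}\setminus I^n$, so $I$ is not K\"onig. This already suffices for the packing problem. To identify $\HH$, we use the basis to describe all inner edges and all tight covers. For $v\in V$, let $t(v)$ be the number of tight covers containing $v$, and put
$$N(v)=\{D\mid D\text{ is an inner edge and } v\in B_D\}.$$

\begin{lem}\label{structure}
There are exactly $2n$ inner edges. Their sum is $2z$, and $|B_D\cap D'|=1$ for distinct inner edges $D,D'$. In the notation of Proposition \ref{basis}, the following hold for every inner edge $A$ and every $v\in A$.
\begin{enumerate}
\item $N(v)$ consists of $A$ and the inner elements of $\PP_v$. Consequently, $\sum_{v'\in A}|N(v')|=2n+2$.
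\item $t(v)+|N(v)|=n+1$.
\item Let $e_u$ be the unit vector in $\PP_v$. Then $u\ne v$ and $t(u)=1$, the tight cover containing $u$ also contains $v$, and $N(u)\cap N(v)=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Expand a point $z'\in F$ in the basis attached to $A$. For outer $g$, the form $\varphi_{B_g}$ vanishes at $z'$, so the coefficient of $g$ is zero by (\ref{tri}). Using (\ref{tri}) again, the coefficient of an inner member $D$ is $\varphi_{B_D}(z')/2\geqslant0$.

For $z'=z$, all these coefficients equal $1/2$. The last coordinate then shows that the basis has $2n$ inner members. If $z'$ is an inner edge, then it is a convex combination of these members. All the vectors involved have entries $0$ and $1$, so $z'$ is one of them. Together with (\ref{tri}), this proves the first two sentences.

(1) We have $A\subseteq B_A$. Every other inner edge $D$ lies in exactly one $\PP_{v'}$, and then $B_D\cap A=\{v'\}$ by (\ref{meet}). In the sum, $A$ is counted three times and every other inner edge once.

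(2) Let $T$ be a tight cover, say with $T\cap A=\{v'\}$. Then $\varphi_T(z+e_{v'})=1$, while $\varphi_T(z+e_{v''})=0$ for the other two vertices $v''$ of $A$. So $\varphi_T$ takes the value $1$ on one element $g\in\PP_{v'}$, which must be outer, and vanishes on the rest of the basis. The same is true of $\varphi_{B_g}$, by Lemma \ref{near} and (\ref{tri}). Hence $T=B_g$.

The tight covers containing $v$ are therefore the distinct covers $B_g$ with $g\in\PP_v$ outer. Since $|\PP_v|=n$, the formula follows from (1).

(3) If $u=v$, then (\ref{dec}) gives $z\in\Gamma$, which is false. By the proof of (2) and by (\ref{tri}), the only tight cover containing $u$ is $B_{e_u}$. It contains $v$ by Lemma \ref{near}. Finally, each $D\in N(v)$ occurs in the sum (\ref{dec}) together with $e_u$. So $u\notin B_D$ by Lemma \ref{near}.
\end{proof}

\begin{prop}\label{critical}
The hypergraph $\HH$ is isomorphic to $Q_6$.
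\end{prop}
\begin{proof}
We first show that $|N(v)|=n$ for every vertex $v$. Take an inner edge $A$ containing $v$, and let $u$ be the vertex given by Lemma \ref{structure}(3). Let $T$ be the only tight cover containing $u$, so that $v\in T$.

Apply Lemma \ref{structure}(3) again, this time to $u$ and an inner edge containing $u$. We obtain a vertex $u'$ with $t(u')=1$ and $N(u')\cap N(u)=\emptyset$. The tight cover containing $u'$ contains $u$, so it is $T$. By Lemma \ref{structure}(2),
$$|N(u)|=|N(u')|=n.$$
Thus $N(u)$ and $N(u')$ partition the $2n$ inner edges. As $A\in N(v)$ and $N(u)\cap N(v)=\emptyset$, it follows that
\begin{equation}\label{uprime}
u'\in B_A.
\end{equation}

Suppose that $u'\neq v$. The only tight cover containing $u'$ also contains $v$, so $z+e_v-e_{u'}\in C$. The support of this point does not contain $u'$, since $\alpha_{u'}=1$. By (M1), the point lies in $\Gamma$. Hence $z+e_v$ is a sum of at least $n+1$ generators, one of which is $e_{u'}$.

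By Lemma \ref{near}, the inner terms of this sum are distinct elements of $N(v)$, and the outer terms have distinct tight mates containing $v$. Since $t(v)+|N(v)|=n+1$, every element of $N(v)$ occurs in the sum. In particular $A$ occurs, and Lemma \ref{near} gives $u'\notin B_A$. This contradicts (\ref{uprime}). So $u'=v$, and $|N(v)|=n$ as claimed.

Lemma \ref{structure}(1) now gives $3n=2n+2$. Hence $n=2$ and $r=6$. There are four inner edges, and each vertex lies in exactly two of them. Two distinct inner edges $D,D'$ share at most one vertex, because $D\subseteq B_D$ and $|B_D\cap D'|=1$. So the six vertices correspond bijectively to the six pairs of inner edges. After relabelling, the inner edges are those of $Q_6$ in Example \ref{Q6}.

It remains to exclude other edges. A tight cover has two vertices, so it is one of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. All three occur, because every vertex lies in a tight cover. Each inner edge $D$ is also a cover, since $D\subseteq B_D$ and $|B_D|=n+1=3$.

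An arbitrary edge of $\HH$ has at most three vertices and meets the three pairs. So it consists of one vertex from each pair. The eight such triples are the inner edges and their complements, and the complement of $D$ misses the cover $D$. Therefore every edge is inner.
\end{proof}

We now drop the standing assumptions and deduce Theorem 1.

\begin{thm}\label{main}
Let $I=I(\HH)$ be a nonzero proper square-free monomial ideal generated in degrees at most three. The following are equivalent:
\begin{enumerate}
\item $I^{(n)}=I^n$ for all $n\geqslant1$.
\item $I$ has the packing property.
\item $\HH$ is Fulkersonian and $I^{(2)}=I^2$.
\item $\HH$ is Fulkersonian and has no induced subhypergraph isomorphic to $Q_6$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. This is the known direction. Condition (1) is preserved when a variable is set equal to $0$ (Lemma \ref{restrict}) or to $1$ (localization). If a minor $J$ has height $h$, then the product of its variables lies in $J^{(h)}=J^h$. So $J$ is K\"onig.

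$(2)\Rightarrow(4)$. This follows from Lemma \ref{Lehman}, since $I(Q_6)$ is not K\"onig.

$(1)\Rightarrow(3)$. Use the inclusions $I^n\subseteq\overline{I^n}\subseteq I^{(n)}$.

$(3)\Rightarrow(4)$. If $\HH[W]\cong Q_6$, then $(\one_W,2)$ is a hole of $\HH$ by Example \ref{Q6} and Lemma \ref{restrict}. So $I^{(2)}\neq I^2$.

$(4)\Rightarrow(1)$. Suppose that $\HH$ has a hole, and choose one whose support $W$ is minimal under inclusion. By Lemma \ref{restrict}, $\HH[W]$ is critical and Fulkersonian. Its edges have at most three vertices. Then $\HH[W]\cong Q_6$ by Proposition \ref{critical}, contrary to (4).
\end{proof}

In particular, the $\tau=2$ conjecture holds in degree three.

\begin{cor}\label{tau}
Let $\HH$ be a Fulkersonian hypergraph whose edges have at most three vertices. Suppose that $I(\HH)$ is not K\"onig, but all its other nonzero proper minors are. Then the edges of $\HH$ form a copy of $Q_6$, and $I(\HH)$ has height two.
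\end{cor}
\begin{proof}
By Theorem \ref{main}, a copy of $I(Q_6)$ is a minor of $I(\HH)$. This minor is not K\"onig, so it is $I(\HH)$ itself.
\end{proof}

\section{Depth stability}

The same cone controls the depth function once ordinary and symbolic powers agree. The next proposition holds in all degrees. Its proof adapts the use of degree complexes in \cite{HT,HKTT}.

\begin{prop}\label{depth-prop}
Let $I$ be a nonzero proper square-free monomial ideal with $I^{(n)}=I^n$ for all $n\geqslant1$. Then
$$\depth R/I^n=r-\ell(I)\quad\text{for all } n\geqslant\ell(I)+1.$$
\end{prop}
\begin{proof}
Put $\ell=\ell(I)=\ell_s(I)$, and fix $n\geqslant \ell+1$. By Lemma \ref{lower} and the Auslander--Buchsbaum formula, it suffices to show that $\pd R/I^n\geqslant\ell$.

The Rees algebra of $I$ is the monoid algebra $K[\Gamma]$, and $C=\RR_{\geqslant0}\Gamma$. The minimal primes of $\mi K[\Gamma]$ correspond to the maximal faces of $C$ that contain no unit vector $e_v$. Hence $\ell$ is the largest dimension of such a face (compare \cite{BA}). Choose one of dimension $\ell$ and call it $F$.

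Let $W$ be the union of the edges lying in $F$. The cone $C(\HH[W])$ is a face of $C$ containing $F$. So $F$ still has the largest dimension among its faces without unit vectors. By Lemmas \ref{restrict} and \ref{pd-restrict}, we may replace $\HH$ by $\HH[W]$ and assume that $W=V$.

Choose $\ell$ linearly independent edges in $F$. Since $n-1\geqslant\ell$, some combination of them with positive integer coefficients has the form $(\alb,n-1)$. This point lies in the relative interior of $F$, and all its coordinates are positive. Let $\TT$ be the set of minimal covers $T$ such that $\varphi_T$ vanishes on $F$. A minimal cover $B$ satisfies $\alb(B)\leqslant n-1$ exactly when $B\in\TT$. So the facets of $\Delta=\Delta_{\alb}(I^{(n)})$ are the sets $V\setminus T$ with $T\in\TT$.

The linear forms that are nonnegative on $C$ and vanish on $F$ form a cone of dimension $r+1-\ell$. It is generated by the $\varphi_T$ with $T\in\TT$. Thus it is the cone over the polytope
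$$P=\operatorname{conv}\{\one_T\mid T\in\TT\},$$
and $\dim P=r-\ell$. For $v\in V$, let $P_v$ be the face of $P$ on which the $v$-th coordinate vanishes. It is not all of $P$, because $e_v\notin F$.

Each facet of $P$ corresponds to a face of $C$ of dimension $\ell+1$ containing $F$. That face contains some $e_v$, and then the facet lies in $P_v$. Hence the faces $P_v$ cover the boundary of $P$.

For a nonempty set $\sigma\subseteq V$, the face $\bigcap_{v\in\sigma}P_v$ is nonempty if and only if $\sigma$ misses some $T\in\TT$, that is, if and only if $\sigma\in\Delta$. By the nerve theorem \cite[Theorem 10.6]{Bj}, $\Delta$ is homotopy equivalent to a sphere of dimension $r-\ell-1$. (If $r=\ell$, then $\Delta=\{\emptyset\}$.) Lemma \ref{Takayama} gives $H_{\mi}^{r-\ell}(R/I^n)\ne0$. Therefore $\pd R/I^n\geqslant\ell$.
\end{proof}

\begin{thm}\label{depth-main}
Let $I$ be a nonzero proper square-free monomial ideal that is generated in degrees at most three and has the packing property. Then its ordinary and symbolic depth functions coincide, their limit is $r-\ell(I)$, and
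$$\dst(I)=\sdst(I)\leqslant\ell(I)+1.$$
\end{thm}
\begin{proof}
Theorem \ref{main} gives $I^{(n)}=I^n$ for all $n\geqslant1$, so Proposition \ref{depth-prop} applies.
\end{proof}

\end{document}
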